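\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{F_{r,p;q}}

\title{The lower boundary of the $\{K_r,K_p,K_q\}$-profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all integers $1\leq r<p<q$, we find the asymptotically sharp minimum number of $q$-cliques in a graph with prescribed numbers of $r$-cliques and $p$-cliques. The minimum is attained by a complete multipartite graph whose parts are equal apart from at most one smaller part, together with isolated vertices, or by a limit of such graphs. The case $r=1$ consists of the clique density theorems of Razborov, Nikiforov, Reiher, Ma--Wang--Zhu and Li--Liu--Zhang, and the case $r=2$ was recently settled by Blekherman and Raymond. We treat all $r$ by one short induction that starts from Razborov's theorem on triangles. We also describe all asymptotically extremal graphs when the minimum is positive, and we determine the whole three-dimensional profile, upper boundary included, when the $K_r$-density is below an explicit constant. For $\{K_2,K_3,K_q\}$, this covers all edge densities up to $1/3$.
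\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ on $n$ vertices, let $t_j(G)$ be the homomorphism density of $K_j$ in $G$, that is, $j!/n^j$ times the number of $j$-cliques of $G$. The \emph{$\{K_{j_1},\ldots,K_{j_\ell}\}$-profile} is
$$
\operatorname{cl}\left\{\bigl(t_{j_1}(G),\ldots,t_{j_\ell}(G)\bigr): G\text{ is a finite graph}\right\}.
$$
It records every inequality that holds between these densities. For two cliques, the upper boundary of the profile is given by the Kruskal--Katona theorem \cite{Kruskal,Katona}. Lower boundaries are much harder. The one for $\{K_2,K_q\}$ was conjectured by Lov\'asz and Simonovits \cite{LS}, and the following have now been determined:
\begin{itemize}
\item $\{K_2,K_3\}$ (Razborov 2008 \cite{Razborov})
\item $\{K_2,K_4\}$ (Nikiforov 2011 \cite{Nikiforov})
\item $\{K_2,K_q\}$ (Reiher 2016 \cite{Reiher})
\item $\{K_p,K_q\}$ (Ma, Wang and Zhu 2026 \cite{MWZ}; Li, Liu and Zhang 2026 \cite{LLZ})
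\item $\{K_2,K_p,K_q\}$ (Blekherman and Raymond 2026 \cite{BR}).
\end{itemize}
For the two-dimensional profiles, the near-extremal graphs are also known \cite{PR,KLPS,MWZ,LLZ}.

Our main theorem gives the lower boundary for any three cliques, with the largest clique measured vertically.

\begin{theorem}\label{thm:main}
Let $1\leq r<p<q$ and $s\geq p-1$ be integers, let $\beta\in[0,1]$ and $\rho>0$, and put
$$
N_j=\left(\binom sj+\beta\binom{s}{j-1}\right)\rho^j .
$$
If a graph has at most $N_r$ cliques of size $r$ and at least $N_p$ cliques of size $p$, then it has at least $N_q$ cliques of size $q$. When $\rho$ and $\beta\rho$ are integers, equality holds in all three counts for the complete multipartite graph with $s$ parts of size $\rho$ and one part of size $\beta\rho$.
\end{theorem}

The case $r=1$ contains the first four results in the list. The case $r=2$ is the main theorem of \cite{BR}, whose parameters correspond to $\rho=\sigma(1+\alpha)n/(s+1)$ and $\beta=(1-s\alpha)/(1+\alpha)$. The cases $r\geq3$ are new. They see cliques that the earlier bounds miss: adding a large enough complete bipartite component to a graph reduces the bounds of \cite{MWZ,LLZ,BR} to zero when $p\geq3$, while it has no effect on Theorem~\ref{thm:main} when $r\geq3$. Of the results in the list, our proof uses only Razborov's.

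It is convenient to work with weighted graphs whose total weight is not normalized. A \emph{weighted graph} $\G=(\Omega,\mu,W)$ consists of a finite measure space $(\Omega,\mu)$ and a symmetric measurable function $W:\Omega^2\to[0,1]$. Put
$$
t_j(\G)=\int_{\Omega^j}\prod_{1\leq a<b\leq j}W(x_a,x_b)\,d\mu(x_1)\cdots d\mu(x_j).
$$
We call $t_1(\G)=\mu(\Omega)$ the \emph{mass} of $\G$. We say that $\G$ is \emph{finite of order $n$} if $\Omega=\{1,\ldots,n\}$ and $W(i,i)=0$ for all $i$. By the theory of graph limits \cite[Chapter~11]{Lovasz}, a profile is exactly the set of density vectors of weighted graphs of mass $1$. If $K_1$ is not among its cliques, we may allow mass at most $1$, since isolated vertices can be added.

Let $\omega=s+\beta$ with $s\geq1$ an integer and $\beta\in[0,1]$, and let $\sigma>0$. The \emph{candidate graph} $\C(\omega,\sigma)$ is the complete multipartite weighted graph with $s$ parts of mass $\rho=\sigma/\omega$ and one part of mass $\beta\rho$. Writing $(s)_j=s(s-1)\cdots(s-j+1)$, we have
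\begin{equation}\label{eq:kappa}
t_j(\C(\omega,\sigma))=\sigma^j\kappa_j(\omega),
\qquad\text{where}\qquad
\kappa_j(\omega)=\frac{(s)_{j-1}\bigl(s+1-j(1-\beta)\bigr)}{\omega^j}.
\end{equation}
We let $\C(\infty,\sigma)$ be the \emph{clique of mass $\sigma$}, for which $W\equiv1$, and set $\kappa_j(\infty)=1$. The function $\kappa_j$ is continuous on $[1,\infty]$, and it is positive exactly when $\omega>j-1$.

Corollary~\ref{cor:parameters} shows that if $\gamma>0$ and $0\leq\delta\leq\gamma^{p/r}$, then there is a unique pair $(\omega,\sigma)$ with $\omega\in[p-1,\infty]$ and
\begin{equation}\label{eq:parameters}
\gamma=\sigma^r\kappa_r(\omega),\qquad \delta=\sigma^p\kappa_p(\omega).
\end{equation}
We call $\C(\omega,\sigma)$ the \emph{candidate graph for $(\gamma,\delta)$}, and define
$$
\F(\gamma,\delta)=\sigma^q\kappa_q(\omega),\qquad \F(0,0)=0 .
$$
The weighted form of our theorem says that this one graph is extremal for all other clique sizes at once.

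\begin{theorem}\label{thm:weighted}
Let $1\leq r<p$, let $\G$ be a weighted graph with $t_r(\G)>0$, and let $\C$ be the candidate graph for $(t_r(\G),t_p(\G))$. Then
$$
t_j(\G)\geq t_j(\C)\quad\text{if $j<r$ or $j>p$},
\qquad\qquad
t_j(\G)\leq t_j(\C)\quad\text{if $r<j<p$}.
$$
\end{theorem}

Taking $j=1$ shows that the mass of $\C$ is at most that of $\G$. Thus, for $2\leq r<p<q$ and every $(\gamma,\delta)$ in the $\{K_r,K_p\}$-profile,
\begin{equation}\label{eq:minimum}
\F(\gamma,\delta)=\min\{\eta:(\gamma,\delta,\eta)\text{ lies in the $\{K_r,K_p,K_q\}$-profile}\}.
\end{equation}
When $t_p(\G)=0$, Theorem~\ref{thm:weighted} reduces to the Maclaurin inequalities for $K_p$-free graphs \cite{Khadzhiivanov,SosStraus,FisherRyan}.

We next describe the graphs that attain a positive minimum in \eqref{eq:minimum}. For finite $\omega$, put $s=\lfloor\omega\rfloor$, $\beta=\omega-s$ and $\rho=\sigma/\omega$. A sequence of graphs $(H_n)$ has \emph{type $(\omega,\sigma)$} if $H_n$ is the join of $s-1$ independent sets of size $(\rho+o(1))n$ and a triangle-free graph with $((1+\beta)\rho+o(1))n$ vertices and $(\beta\rho^2+o(1))n^2$ edges. This is the family of Pikhurko and Razborov \cite{PR}. The sequence has \emph{type $(\infty,\sigma)$} if $H_n$ is a complete graph on $(\sigma+o(1))n$ vertices. The following is new also for $r=2$.

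\begin{theorem}\label{thm:stability}
Let $2\leq r<p<q$, $q-1<\omega\leq\infty$ and $0<\sigma\leq1$, and let $G_n$ be a graph on $n$ vertices for each $n$. The following are equivalent.
\begin{enumerate}
\item[(a)] $t_j(G_n)\to\sigma^j\kappa_j(\omega)$ for $j\in\{r,p,q\}$.
\item[(b)] There are sets $V_n\subseteq V(G_n)$ such that only $o(n^r)$ of the $r$-cliques of $G_n$ have a vertex outside $V_n$, and such that changing $o(n^2)$ adjacencies turns $(G_n[V_n])$ into a sequence of type $(\omega,\sigma)$.
\end{enumerate}
\end{theorem}

The upper boundary of the profile is left open in \cite{BR}. We find exactly where it is given by the Kruskal--Katona bound $t_q\leq t_p^{q/p}$, and over that region we determine the entire profile. Put
$$
\theta=\kappa_r(p-1)=\frac{(p-1)_r}{(p-1)^r}.
$$

\begin{theorem}\label{thm:upper}
Let $2\leq r<p<q$, let $(\gamma,\delta)$ lie in the $\{K_r,K_p\}$-profile, and put $a=\delta^{1/p}$. If
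\begin{equation}\label{eq:region}
\gamma\leq a^r+\theta(1-a)^r,
\end{equation}
then $(\gamma,\delta,\eta)$ lies in the $\{K_r,K_p,K_q\}$-profile if and only if $\F(\gamma,\delta)\leq\eta\leq\delta^{q/p}$. If \eqref{eq:region} fails, then $(\gamma,\delta,\delta^{q/p})$ does not lie in the profile.
\end{theorem}

\begin{corollary}\label{cor:complete}
Let $2\leq r<p<q$ and $\gamma_0=\theta\,(1+\theta^{1/(r-1)})^{1-r}$. For $0\leq\gamma\leq\gamma_0$, the point $(\gamma,\delta,\eta)$ lies in the $\{K_r,K_p,K_q\}$-profile if and only if
\begin{equation}\label{eq:complete}
0\leq\delta\leq\gamma^{p/r}\qquad\text{and}\qquad \F(\gamma,\delta)\leq\eta\leq\delta^{q/p}.
\end{equation}
For every $\gamma\geq0$, there is a weighted graph of some mass with $(t_r,t_p,t_q)=(\gamma,\delta,\eta)$ if and only if \eqref{eq:complete} holds.
\end{corollary}

For $r=2$ we have $\gamma_0=(p-2)/(2p-3)$. The last statement completely describes, asymptotically, the possible values of three clique counts when the number of vertices is unrestricted. When the number of vertices is prescribed and \eqref{eq:region} fails, we do not determine the upper boundary, and this problem remains open.

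\subsection{Strategy and outline}

\begin{itemize}
\item Section~\ref{sec:fill} shows that the candidate graph is well defined, and compares each smooth patch of the candidate surface with the continuations of the later patches.

\item Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:weighted}. We reduce both to an inequality between three consecutive clique densities, which we prove by induction. We apply first-order conditions to an extremal counterexample, use the induction hypothesis in each vertex link, and average.

This scheme goes back to \cite{Razborov,Nikiforov,Reiher}. Induction on the clique size through links appears in \cite{MWZ,LLZ}, and the reduction to consecutive cliques in \cite{MWZ}. From \cite{BR} we take the use of a smooth continuation where two patches meet and, for $r=2$, the linear function of the link that is averaged. The new step is to maximize a scale-invariant ratio with no constraint on the mass. This removes the Lagrange multiplier of the mass, which is the quantity that the technical lemmas of \cite{BR} have to control. The domain is then no longer compact, but we show that a counterexample of minimum order cannot escape to infinity.

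\item Section~\ref{sec:stability} proves Theorem~\ref{thm:stability}. As in \cite{LLZ}, we run the variational argument at equality and then appeal to a known stability theorem.

\item Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} and Corollary~\ref{cor:complete}, by joining the two boundaries with a path along which the mass is monotone.
\end{itemize}

\section{Filling the \texorpdfstring{$\{K_r,K_p\}$}{\{Kr,Kp\}}-profile}\label{sec:fill}

Multiplying $\mu$ by $\lambda$ multiplies $t_j$ by $\lambda^j$. For a weighted graph with $t_{j+1}>0$, we use three ratios that do not change under this scaling:
$$
\xi_j=\frac{t_{j+1}^{\,j}}{t_j^{\,j+1}},
\qquad
\chi_j=\frac{t_jt_{j+2}}{t_{j+1}^2},
\qquad
\zeta_j=\frac{t_1t_{j+1}^{\,j-1}}{t_j^{\,j}} .
$$
If $t_{j+2}>0$, then
\begin{equation}\label{eq:recursion}
\xi_{j+1}=\xi_j\,\chi_j^{\,j+1}.
\end{equation}
For $\omega\in(j,\infty]$, let $\xi_j^*(\omega)$, $\chi_j^*(\omega)$ and $\zeta_j^*(\omega)$ be the values of these ratios on $\C(\omega,\sigma)$. For integers $j,m\geq1$ and real $z\geq0$, put
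$$
g_{j,m}(z)=\frac{m^j}{(m+j)_j}\cdot\frac{1+(j+1)z}{(1+z)^{j+1}},
$$
so that
\begin{equation}\label{eq:g-derivative}
\frac{d}{dz}\log g_{j,m}(z)=-\frac{j(j+1)z}{(1+z)(1+(j+1)z)}.
\end{equation}

\begin{lemma}\label{lem:ratios}
Let $j\geq1$ and $\omega=s+\beta>j$, and put
\begin{equation}\label{eq:mz}
m=s-j+1,\qquad z=\frac{1-\beta}{s-j+(j+1)\beta}.
\end{equation}
Then
$$
\xi_j^*(\omega)=g_{j,m}(z),
\qquad
\chi_j^*(\omega)=\frac{m-1}{m}(1-z^2),
\qquad
\zeta_j^*(\omega)=g_{j-1,m}(z)\quad(j\geq2).
$$
Moreover:
\begin{enumerate}
\item[(a)] $\xi_j^*$ is an increasing homeomorphism from $(j,\infty]$ onto $(0,1]$, with positive derivative at every finite nonintegral $\omega$;
\item[(b)] $\chi_j^*$ is an increasing homeomorphism from $[j+1,\infty]$ onto $[0,1]$, and for $m\geq2$ it maps $[m+j-1,m+j]$ onto $[\frac{m-2}{m-1},\frac{m-1}{m}]$;
\item[(c)] for $j\geq2$, the function $\zeta_j^*$ is strictly increasing on $(j,\infty]$.
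\end{enumerate}
\end{lemma}

\begin{proof}
Scale the candidate graph so that $\rho=1$. Then $t_i=(s)_{i-1}u_i$, where $u_i=s+1-i(1-\beta)$. Since $z=(1-\beta)/u_{j+1}$, we have
$$
u_i=u_{j+1}\bigl(1+(j+1-i)z\bigr)\qquad\text{for all }i\geq0 .
$$
Substitute this for $i\in\{0,1,j,j+2\}$ and use $u_0=s+1=m+j$, $(s)_j=m(s)_{j-1}$ and $(s)_{j+1}=(m-1)(s)_j$. The three formulas follow.

For fixed $s$, the variable $z$ has negative derivative in $\beta$. As $\beta$ goes from $0$ to $1$, it decreases from $1/(m-1)$ to $0$, where the first value is read as $\infty$ if $m=1$. Statements (a)--(c) now follow from \eqref{eq:g-derivative} and the continuity of the functions $\kappa_i$ on $[1,\infty]$.
\end{proof}

\begin{corollary}\label{cor:parameters}
Let $1\leq r<p$, $\gamma>0$ and $0\leq\delta\leq\gamma^{p/r}$. Then \eqref{eq:parameters} has a unique solution with $\omega\in[p-1,\infty]$ and $\sigma>0$. The solution is continuous in $(\gamma,\delta)$, and differentiable wherever $\omega$ is finite and nonintegral. Also, $\omega$ is a strictly increasing function of $\delta^r/\gamma^p$.
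\end{corollary}

\begin{proof}
For $\omega>p-1$,
\begin{equation}\label{eq:telescoping}
\frac{\kappa_p(\omega)^{1/p}}{\kappa_r(\omega)^{1/r}}=\prod_{j=r}^{p-1}\xi_j^*(\omega)^{1/(j(j+1))}.
\end{equation}
By Lemma~\ref{lem:ratios}(a), the left side is an increasing homeomorphism from $[p-1,\infty]$ onto $[0,1]$, with positive derivative at finite nonintegral points. Hence $\delta^{1/p}/\gamma^{1/r}$ determines $\omega$, and then $\sigma^r=\gamma/\kappa_r(\omega)$.
\end{proof}

Since $\kappa_1=1$, equation \eqref{eq:telescoping} also shows that every $\kappa_j$ is nondecreasing.

Define $X_j:[0,\infty)\to(0,1]$ by
$$
X_j\bigl(\chi_j^*(\omega)\bigr)=\xi_j^*(\omega)\quad\text{for }\omega\in[j+1,\infty],
\qquad
X_j(y)=1\quad\text{for }y\geq1 .
$$
By Lemma~\ref{lem:ratios}, the function $X_j$ is continuous, it is strictly increasing on $[0,1]$, and $X_j(0)>0$. It is made of infinitely many smooth pieces. For $m\geq2$, we continue the piece indexed by $m$ down to $y=0$ by setting
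$$
X_{j,m}(y)=g_{j,m}(z),
\qquad\text{where}\quad y=\frac{m-1}{m}(1-z^2),\quad 0\leq z\leq1 .
$$
This function is smooth on $[0,\frac{m-1}{m})$, and \eqref{eq:g-derivative} gives
\begin{equation}\label{eq:X-derivative}
(\log X_{j,m})'(y)=\frac{m}{m-1}\cdot\frac{j(j+1)}{2(1+z)(1+(j+1)z)},
\qquad
y\,(\log X_{j,m})'(y)=\frac{j(j+1)(1-z)}{2(1+(j+1)z)} .
\end{equation}
The next lemma is a version of \cite[Lemma~3.2]{LLZ} and \cite[Lemma~4.2]{MWZ}. We include the proof, which is short in these coordinates.

\begin{lemma}\label{lem:continuation}
Let $j\geq1$ and $m\geq2$. Then $X_j(y)\leq X_{j,m}(y)$ for $0\leq y\leq\frac{m-1}{m}$, with equality if $y\geq\frac{m-2}{m-1}$.
\end{lemma}

\begin{proof}
The equality is Lemma~\ref{lem:ratios}, and it settles the case $m=2$. Let $m\geq3$ and $y_0=\frac{m-2}{m-1}$. By induction, it is enough to show that $X_{j,m-1}\leq X_{j,m}$ on $[0,y_0]$. Both functions equal $X_j(y_0)$ at $y_0$. For a given $y\in(0,y_0)$, the value of $z$ is larger for $m$ than for $m-1$, and the last expression in \eqref{eq:X-derivative} is decreasing in $z$. So $\log(X_{j,m}/X_{j,m-1})$ is decreasing on $(0,y_0)$, and is therefore nonnegative on $[0,y_0]$.
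\end{proof}

\section{The proof of Theorem~\ref{thm:weighted}}\label{sec:proof}

\subsection{A few facts about weighted graphs}

Let $\G=(\Omega,\mu,W)$ be a weighted graph. The Kruskal--Katona inequality states that
\begin{equation}\label{eq:KK}
t_{j+1}(\G)^{1/(j+1)}\leq t_j(\G)^{1/j}\qquad(j\geq1).
\end{equation}
In this form it follows from the Loomis--Whitney inequality, because the integrand of $t_{j+1}$ is at most the product of the $j$-th roots of the $j+1$ integrands of $t_j$ obtained by omitting one variable. In particular $\xi_j\leq1$, and $t_j=0$ implies $t_{j+1}=0$.

Sampling $n$ independent points from $\Omega$ and giving each the weight $\mu(\Omega)/n$ produces finite weighted graphs whose clique densities converge almost surely to those of $\G$. So a strict inequality between continuous functions of finitely many $t_j$ that holds for $\G$ also holds for some finite weighted graph.

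The \emph{link} of $x\in\Omega$ is the weighted graph $\G_x=(\Omega,\mu_x,W)$, where $d\mu_x(y)=W(x,y)\,d\mu(y)$. We do not normalize it. For $j\geq2$,
\begin{equation}\label{eq:average}
\int_\Omega t_{j-1}(\G_x)\,d\mu(x)=t_j(\G).
\end{equation}
For $r\geq2$, put
$$
V_r(\G)=\{x\in\Omega:t_{r-1}(\G_x)>0\}.
$$
We write $\G[S]$ for the restriction of $\G$ to a measurable set $S$. If $x\notin V_r(\G)$, then $t_{j-1}(\G_x)=0$ for all $j\geq r$. Hence
\begin{equation}\label{eq:restriction}
t_j\bigl(\G[V_r(\G)]\bigr)=t_j(\G)\qquad\text{for all }j\geq r.
\end{equation}

We use two ways of varying $\G$ on a measurable set $S$. A dot denotes the derivative at $\varepsilon=0$, and $j\geq2$.
\begin{itemize}
\item The \emph{vertex variation} multiplies $\mu$ by $1+\varepsilon$ on $S$, where $|\varepsilon|$ is small. It gives
\begin{equation}\label{eq:vertex-variation}
\dot t_j=j\int_S t_{j-1}(\G_x)\,d\mu(x).
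\end{equation}
\item The \emph{edge variation} multiplies $W(x,y)$ by $(1-\varepsilon\mathbf 1_S(x))(1-\varepsilon\mathbf 1_S(y))$, where $\varepsilon\geq0$ is small. It gives
\begin{equation}\label{eq:edge-variation}
\dot t_j=-j(j-1)\int_S t_{j-1}(\G_x)\,d\mu(x).
\end{equation}
\end{itemize}
In both cases $t_j$ is a polynomial in $\varepsilon$, and a finite weighted graph keeps its order.

\subsection{Three consecutive cliques}

We will deduce Theorems~\ref{thm:main} and~\ref{thm:weighted} from the following inequality between $t_j$, $t_{j+1}$ and $t_{j+2}$.

\begin{theorem}\label{thm:consecutive}
Let $j\geq1$. Every weighted graph with $t_{j+1}>0$ satisfies
$$
\xi_j\leq X_j(\chi_j).
$$
\end{theorem}

The next lemma passes from consecutive clique sizes to arbitrary ones. Given $\G$ and $\omega>j-1$, put
\begin{equation}\label{eq:sigma-j}
\sigma_j=\left(\frac{t_j(\G)}{\kappa_j(\omega)}\right)^{1/j}.
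\end{equation}
This is the mass that a candidate graph with parameter $\omega$ needs in order to have the same $K_j$-density as $\G$.

\begin{lemma}\label{lem:chain}
Let $1\leq j_1<j_2<j_3$ and $\omega\in(j_3-1,\infty]$, and assume that Theorem~\ref{thm:consecutive} holds for all $j\leq j_3-2$. If a weighted graph satisfies $\sigma_{j_1}\leq\sigma_{j_2}$ and $\sigma_{j_2}>0$, then $\sigma_{j_2}\leq\sigma_{j_3}$. If in addition $\sigma_{j_2}=\sigma_{j_3}$, then $\sigma_j$ is constant for $j_1\leq j\leq j_3$.
\end{lemma}

\begin{proof}
Suppose that $j\leq j_3-2$ and $0<\sigma_j\leq\sigma_{j+1}$. Since
$$
\frac{\xi_j}{\xi_j^*(\omega)}=\left(\frac{\sigma_{j+1}}{\sigma_j}\right)^{j(j+1)}\geq1,
$$
we have $X_j(\chi_j)\geq\xi_j\geq\xi_j^*(\omega)=X_j(\chi_j^*(\omega))$. As $X_j$ is strictly increasing on $[0,1]$ and $\omega>j+1$, it follows that $\chi_j\geq\chi_j^*(\omega)>0$. Then $t_{j+2}>0$, and \eqref{eq:recursion} gives
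$$
\frac{\xi_{j+1}}{\xi_{j+1}^*(\omega)}\geq\frac{\xi_j}{\xi_j^*(\omega)}.
$$
We conclude that $\sigma_{j+1}\leq\sigma_{j+2}$, and that this inequality is strict if $\sigma_j<\sigma_{j+1}$.

Under the hypotheses, $\sigma_j>0$ for all $j\leq j_2$, and $\sigma_j\leq\sigma_{j+1}$ for some $j$ with $j_1\leq j<j_2$. The sequence is nondecreasing from that index up to $j_3$, so $\sigma_{j_2}\leq\sigma_{j_3}$. If equality holds, then $\sigma_{j_3-1}=\sigma_{j_3}$. A strict increase at any earlier step would propagate to this last step, so the sequence is nonincreasing between $j_1$ and $j_3$. Since $\sigma_{j_1}\leq\sigma_{j_3}$, it is constant there.
\end{proof}

\subsection{First-order conditions}

Fix $r\geq2$. For a weighted graph $\G$ with $t_{r+1}(\G)>0$, put
$$
\Psi(\G)=\frac{\xi_r(\G)}{X_r(\chi_r(\G))}.
$$
We want to show that $\Psi\leq1$. The following proposition bounds the mass of the relevant part of a maximizer.

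\begin{proposition}\label{prop:mass}
Assume that Theorem~\ref{thm:consecutive} holds for $j=r-1$. Let $\G$ be a weighted graph with $t_{r+1}>0$ and $\chi_r=\chi_r^*(\omega)$, where $r+1\leq\omega<\infty$. If no vertex or edge variation of $\G$ increases $\Psi$, then
$$
\mu(V_r(\G))\,\frac{t_{r+1}^{\,r-1}}{t_r^{\,r}}\leq\zeta_r^*(\omega).
$$
\end{proposition}

\begin{proof}
Here $t_j$ without an argument means $t_j(\G)$. Write $\omega=s+\beta$ with $0\leq\beta<1$, and define $m$ and $z$ by \eqref{eq:mz} with $j=r$. Then $m\geq2$, $0<z\leq\frac1{m-1}$, and
$$
\frac{m-2}{m-1}\leq\chi_r=\frac{m-1}{m}(1-z^2)<\frac{m-1}{m}.
$$
By Lemma~\ref{lem:continuation}, the smooth function $\widetilde\Psi=\xi_r/X_{r,m}(\chi_r)$ is at most $\Psi$ along any small variation and equals $\Psi$ at $\G$. Hence no small vertex or edge variation increases $\widetilde\Psi$.

\medskip
\emph{Step 1: The derivative of $\widetilde\Psi$.}
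Along any variation,
$$
\frac{d}{d\varepsilon}\log\widetilde\Psi\,\Big|_{\varepsilon=0}
=r\frac{\dot t_{r+1}}{t_{r+1}}-(r+1)\frac{\dot t_r}{t_r}
-(\log X_{r,m})'(\chi_r)\left(\chi_r\frac{\dot t_r}{t_r}-2\chi_r\frac{\dot t_{r+1}}{t_{r+1}}+\frac{t_r\,\dot t_{r+2}}{t_{r+1}^2}\right).
$$
Put $D=1+(r+1)z$. We substitute \eqref{eq:X-derivative} and use the identities
$$
2D+r(1-z)=(r+2)(1+z),\qquad D+(r+1)(1-z)=r+2 .
$$
The derivative becomes
\begin{equation}\label{eq:derivative}
-\frac{r(r+1)(r+2)}{2D}\left(
\frac{1+z}{t_r}\cdot\frac{\dot t_r}{r}
-\frac{2}{t_{r+1}}\cdot\frac{\dot t_{r+1}}{r+1}
+\frac{m\,t_r}{(m-1)(1+z)t_{r+1}^2}\cdot\frac{\dot t_{r+2}}{r+2}\right).
\end{equation}
We have not divided by $t_{r+2}$, which may vanish.

\medskip
\emph{Step 2: The vertex and edge conditions.}
Define nonnegative functions on $\Omega$ by
$$
A(x)=\frac{(1+z)\,t_{r-1}(\G_x)}{t_r},
\qquad
B(x)=\frac{t_r(\G_x)}{t_{r+1}},
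\qquad
C(x)=\frac{m\,t_r\,t_{r+1}(\G_x)}{(m-1)(1+z)t_{r+1}^2}.
$$
The expression \eqref{eq:derivative} vanishes for every vertex variation and is nonpositive for every edge variation. The set $S$ in \eqref{eq:vertex-variation} and \eqref{eq:edge-variation} is arbitrary, so almost everywhere
$$
A-2B+C=0
\qquad\text{and}\qquad
(r-1)A-2rB+(r+1)C\leq0 .
$$
Subtracting $r$ times the first relation from the second gives $C\leq A$. Now $A>0$ on $V=V_r(\G)$. Thus, for almost every $x\in V$, we have $B(x)>0$, and there is $w=w(x)\in[0,1]$ with
$$
A(x)=(1+w)B(x),\qquad C(x)=(1-w)B(x).
$$

\medskip
\emph{Step 3: The link.}
For such an $x$, the definitions of $A$, $B$ and $C$ give
$$
\chi_{r-1}(\G_x)=\frac{m-1}{m}\cdot\frac{A(x)C(x)}{B(x)^2}=\frac{m-1}{m}(1-w^2),
\qquad
\xi_{r-1}(\G_x)=\frac{t_{r+1}^{\,r-1}}{t_r^{\,r}}\cdot\frac{(1+z)^r}{(1+w)^rB(x)} .
$$
Put $K=m^{r-1}/(m+r-1)_{r-1}$. By Theorem~\ref{thm:consecutive} for $j=r-1$ and Lemma~\ref{lem:continuation},
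$$
\xi_{r-1}(\G_x)\leq X_{r-1,m}\bigl(\chi_{r-1}(\G_x)\bigr)=g_{r-1,m}(w)=K\frac{1+rw}{(1+w)^r}.
$$
Therefore
\begin{equation}\label{eq:pointwise}
(1+z)^r\,\frac{t_{r+1}^{\,r-1}}{t_r^{\,r}}\leq K(1+rw)B(x)=K\bigl(rA(x)-(r-1)B(x)\bigr).
\end{equation}

\medskip
\emph{Step 4: Averaging.}
The functions $A$ and $B$ vanish outside $V$, so \eqref{eq:average} gives $\int_VA\,d\mu=1+z$ and $\int_VB\,d\mu=1$. Integrating \eqref{eq:pointwise} over $V$, we obtain
$$
\mu(V)\,\frac{t_{r+1}^{\,r-1}}{t_r^{\,r}}\leq K\frac{1+rz}{(1+z)^r}=g_{r-1,m}(z).
$$
By Lemma~\ref{lem:ratios}, the right side is $\zeta_r^*(\omega)$.
\end{proof}

Since the mass is unbounded, we still have to show that a maximizer exists.

\begin{lemma}\label{lem:maximizer}
Suppose that $\Psi>1$ for some weighted graph, and let $n$ be the least order of a finite weighted graph with $\Psi>1$. Then $\Psi$ attains its maximum over the weighted graphs of order $n$ with $t_{r+1}>0$. Every maximizer $\G$ satisfies $V_r(\G)=\{1,\ldots,n\}$.
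\end{lemma}

\begin{proof}
The number $n$ exists because $\Psi$ is a continuous function of $t_r,t_{r+1},t_{r+2}$. Let $\Lambda$ be the supremum of $\Psi$ in order $n$. By \eqref{eq:KK}, we have $1<\Lambda\leq1/X_r(0)$.

Take a sequence of weighted graphs of order $n$ with $\Psi>1$ and $\Psi\to\Lambda$, and scale them so that $t_r=1$. Then $X_r(0)<t_{r+1}^{\,r}\leq1$ and $t_{r+2}\leq1$. After passing to a subsequence, the edge weights converge, the vertex weights $\mu_1,\ldots,\mu_n$ converge in $[0,\infty]$, and $t_{r+1}\to b>0$ and $t_{r+2}\to c$. By continuity, $b^r/X_r(c/b^2)=\Lambda$.

Suppose that $\mu_i\to\infty$ for some $i$. The cliques that contain $i$ contribute exactly $j\mu_i\,t_{j-1}(\G_i)$ to $t_j$. So $t_{r-1}(\G_i)\leq1/\mu_i$, and \eqref{eq:KK} applied to the link gives
$$
\mu_i\,t_r(\G_i)\leq\mu_i^{\,1-r/(r-1)}\longrightarrow0 .
$$
Thus deleting $i$ changes $t_{r+1}$ by $o(1)$, and it does not increase $t_r$ or $t_{r+2}$. The resulting weighted graphs of order $n-1$ have $\xi_r\geq b^r-o(1)$ and $\chi_r\leq c/b^2+o(1)$. As $X_r$ is continuous and nondecreasing, they have $\Psi\geq\Lambda-o(1)$, which contradicts the choice of $n$. Hence all vertex weights have finite limits, and the limiting weighted graph is a maximizer.

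Finally, by \eqref{eq:restriction}, restricting a maximizer $\G$ to $V_r(\G)$ does not change $\Psi$. The minimality of $n$ gives the last assertion.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:consecutive}]
We use induction on $j$. Razborov's theorem \cite{Razborov} states that a weighted graph of mass $1$ with $t_2=\kappa_2(\omega)$ has $t_3\geq\kappa_3(\omega)$. So if $\xi_1=\xi_1^*(\omega)$, then $\chi_1\geq\chi_1^*(\omega)$. For $\omega\geq2$, this gives $X_1(\chi_1)\geq\xi_1^*(\omega)=\xi_1$. For $\omega<2$, we have $X_1(\chi_1)\geq X_1(0)=\xi_1^*(2)>\xi_1$. This proves the case $j=1$.

Let $r\geq2$, and suppose that the theorem holds for all $j<r$ but fails for $j=r$. Let $\G$ be a maximizer given by Lemma~\ref{lem:maximizer}. Since $X_r(\chi_r)<\xi_r\leq1$, we have $\chi_r<1$. By Lemma~\ref{lem:ratios}, we can write
$$
\chi_r=\chi_r^*(\omega)\quad\text{with }r+1\leq\omega<\infty,
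\qquad\qquad
\xi_r=\xi_r^*(\omega')\quad\text{with }r<\omega'\leq\infty .
$$
The inequality $\Psi(\G)>1$ says that $\xi_r^*(\omega')>\xi_r^*(\omega)$, so $\omega'>\omega$. Since $V_r(\G)$ is the whole vertex set, Proposition~\ref{prop:mass} gives
\begin{equation}\label{eq:zeta-upper}
\zeta_r(\G)\leq\zeta_r^*(\omega).
\end{equation}

Now define the numbers $\sigma_j$ by \eqref{eq:sigma-j} with the parameter $\omega'$. Then $\sigma_r=\sigma_{r+1}>0$. Lemma~\ref{lem:chain} is available for $(j_1,j_2,j_3)=(1,r,r+1)$ by the induction hypothesis, and its last assertion rules out $\sigma_1<\sigma_r$. Hence
$$
\zeta_r(\G)=\frac{\sigma_1}{\sigma_r}\,\zeta_r^*(\omega')\geq\zeta_r^*(\omega')>\zeta_r^*(\omega),
$$
by Lemma~\ref{lem:ratios}(c). This contradicts \eqref{eq:zeta-upper}.
\end{proof}

From now on, Lemma~\ref{lem:chain} and Proposition~\ref{prop:mass} apply to all clique sizes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
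Give every vertex weight $1$, and put $\omega=s+\beta$ and $\sigma=\rho\omega$. Then $j!\,N_j=\sigma^j\kappa_j(\omega)$, which also gives the statement about equality. If $\omega\leq q-1$, then $N_q=0$ and the bound is trivial. Otherwise, the hypotheses say that $\sigma_r\leq\sigma\leq\sigma_p$, and Lemma~\ref{lem:chain} gives $\sigma_q\geq\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
The candidate graph $\C=\C(\omega,\sigma)$ exists by \eqref{eq:KK} and Corollary~\ref{cor:parameters}. Suppose first that $t_p(\G)>0$, so that $\omega>p-1$ and $\sigma_r=\sigma_p=\sigma$. We apply Lemma~\ref{lem:chain} three times. If $j>p$, then either $\kappa_j(\omega)=0$ or the triple $(r,p,j)$ gives $\sigma_j\geq\sigma$. If $j<r$, then the last assertion of the lemma for the triple $(j,r,p)$ rules out $\sigma_j<\sigma$. If $r<j<p$, then $\sigma_j>\sigma$ is impossible, as the triple $(r,j,p)$ would give $\sigma_p>\sigma$.

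Now suppose that $t_p(\G)=0$. Then $\omega=p-1$, the case $j>p$ is trivial, and it suffices to show that $\sigma_1\geq\cdots\geq\sigma_{p-1}$. An inequality $\sigma_j<\sigma_{j+1}$ with $j\leq p-2$ would persist after a small increase of $\omega$. Lemma~\ref{lem:chain} for the triple $(j,j+1,p)$ would then give $t_p(\G)>0$, a contradiction.
\end{proof}

\section{The extremal graphs}\label{sec:stability}

We first record the familiar equality case of \eqref{eq:KK}, with a proof in our notation.

\begin{lemma}\label{lem:KK-equality}
Let $j\geq2$ and $a>0$. If $t_j(\G)=a^j$ and $t_{j+1}(\G)=a^{j+1}$, then $V=V_j(\G)$ has measure $a$. Moreover, $W=1$ almost everywhere on $V\times V$, and $W=0$ almost everywhere on $V\times(\Omega\setminus V)$.
\end{lemma}

\begin{proof}
By \eqref{eq:KK}, the weighted graph $\G$ maximizes $\xi_j$. The vertex variations therefore give $t_j(\G_x)=a\,t_{j-1}(\G_x)$ almost everywhere. Combining this with \eqref{eq:KK} for the link, we get $t_{j-1}(\G_x)\geq a^{j-1}$ for almost every $x\in V$. So $\mu(V)\leq a$ by \eqref{eq:average}. On the other hand, $a^j=t_j(\G[V])\leq\mu(V)^j$. Hence $\mu(V)=a$ and $W=1$ almost everywhere on $V\times V$. For $x\notin V$, we then have $\mu_x(V)^{j-1}\leq t_{j-1}(\G_x)=0$.
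\end{proof}

\begin{proposition}\label{prop:equality}
Let $2\leq r<p<q$, $q-1<\omega\leq\infty$ and $\sigma>0$. Suppose that $t_j(\G)=\sigma^j\kappa_j(\omega)$ for $j\in\{r,p,q\}$, and put $V=V_r(\G)$. Then $t_j(\G[V])=\sigma^j\kappa_j(\omega)$ for all $1\leq j\leq q$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:chain}, we have $t_j(\G)=\sigma^j\kappa_j(\omega)$ for all $r\leq j\leq q$. If $\omega=\infty$, we are done by Lemma~\ref{lem:KK-equality} with $j=r$.

If $\omega<\infty$, then $\chi_r(\G)=\chi_r^*(\omega)$ and $\Psi(\G)=1$. So $\G$ maximizes $\Psi$ by Theorem~\ref{thm:consecutive}. Since $t_{r+1}^{\,r-1}/t_r^{\,r}=\zeta_r^*(\omega)/\sigma$, Proposition~\ref{prop:mass} gives $\mu(V)\leq\sigma$. By \eqref{eq:restriction}, the numbers \eqref{eq:sigma-j} for $\G[V]$ satisfy $\sigma_1\leq\sigma_r=\sigma_q=\sigma$. Lemma~\ref{lem:chain} for the triple $(1,r,q)$ finishes the proof.
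\end{proof}

We need the following form of the stability theorem for triangles. It is \cite[Theorem~1.1]{PR}; for integral $\omega$, it is \cite[Theorem~2]{LS}, see also \cite[Theorem~1.3]{PR}.

\begin{theorem}[Pikhurko--Razborov]\label{thm:PR}
Let $2<\omega<\infty$ and $\sigma>0$. Suppose that $H_n$ has $(\sigma+o(1))n$ vertices, and that $t_j(H_n)\to\kappa_j(\omega)$ for $j\in\{2,3\}$. Then changing $o(n^2)$ adjacencies turns $(H_n)$ into a sequence of type $(\omega,\sigma)$.
\end{theorem}

The same statement for $\omega=\infty$ is trivial.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Assume (b). For finite $\omega$, the number of $j$-cliques in a sequence of type $(\omega,\sigma)$ is $o(n^j)$ plus $n^j$ times the coefficient of $x^j$ in
$$
(1+\rho x)^{s-1}\bigl(1+(1+\beta)\rho x+\beta\rho^2x^2\bigr)=(1+\rho x)^s(1+\beta\rho x).
$$
This coefficient is $\sigma^j\kappa_j(\omega)/j!$, and the same count holds for $\omega=\infty$. For $j\geq r$, each $j$-clique with a vertex outside $V_n$ contains an $r$-clique with a vertex outside $V_n$, so there are $o(n^j)$ of them. This proves (a).

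Now assume (a). By Theorem~\ref{thm:PR}, it suffices to find sets $V_n$ such that
\begin{equation}\label{eq:Vn}
\left(\frac{|V_n|}{n}\right)^jt_j(G_n[V_n])\longrightarrow\sigma^j\kappa_j(\omega)
\qquad\text{for }1\leq j\leq q.
\end{equation}
Indeed, the cases $j\leq3$ give the hypotheses of that theorem, and the case $j=r$ shows that only $o(n^r)$ of the $r$-cliques are not contained in $V_n$.

If no such sets exist, then along some subsequence the smallest possible total error in \eqref{eq:Vn} stays bounded away from zero. Pass to a further subsequence that converges to a weighted graph $\G$ on $[0,1]$ with Lebesgue measure. We may label the vertices so that the step functions of the $G_n$ converge to $W$ in the cut norm \cite[Chapter~11]{Lovasz}. Proposition~\ref{prop:equality} applies to $\G$; put $V=V_r(\G)$. Let $V_n$ consist of the vertices whose intervals have more than half of their length in $V$. The union of these intervals differs from $V$ by a set of measure $o(1)$. By the counting lemma, the left side of \eqref{eq:Vn} tends to $t_j(\G[V])=\sigma^j\kappa_j(\omega)$ along the subsequence. This is a contradiction.
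\end{proof}

\section{The upper boundary}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Theorem~\ref{thm:weighted} and \eqref{eq:KK}, every point of the profile satisfies $\F(\gamma,\delta)\leq\eta\leq a^q$. Theorem~\ref{thm:weighted} with $j=1$ also shows that
\begin{equation}\label{eq:zykov}
t_r\leq\theta\,t_1^{\,r}\qquad\text{whenever }t_p=0 .
\end{equation}

Suppose that a weighted graph of mass $1$ has $(t_r,t_p,t_q)=(\gamma,a^p,a^q)$. If $a=0$, then \eqref{eq:region} follows from \eqref{eq:zykov}. If $a>0$, then $t_{p+1}=a^{p+1}$ by \eqref{eq:KK}. By Lemma~\ref{lem:KK-equality}, the weighted graph is the disjoint union of a clique of mass $a$ and a weighted graph of mass $1-a$ with $t_p=0$. So \eqref{eq:region} again follows from \eqref{eq:zykov}. This proves the last assertion.

Now assume \eqref{eq:region}. If $\delta=0$ or $\gamma=a^r$, then $\F(\gamma,\delta)=a^q$ and we are done by \eqref{eq:minimum}. So let $\delta>0$ and $\gamma>a^r$. We realize the required values of $t_q$ by disjoint unions of a clique and a candidate graph.

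\medskip
\emph{Step 1: The path.}
For $0\leq x\leq a$, put
$$
R(x)=\frac{(\delta-x^p)^r}{(\gamma-x^r)^p},
\qquad\text{and let}\qquad
I=\{x\in[0,a]:R(x)\leq1\}.
$$
For $x\in I$, let $\C^x=\C(\omega(x),\sigma(x))$ be the candidate graph for $(\gamma-x^r,\delta-x^p)$. The disjoint union of $\C^x$ and a clique of mass $x$ has $t_r=\gamma$ and $t_p=\delta$. Its mass and its $K_q$-density are
$$
h(x)=x+\sigma(x),\qquad f(x)=x^q+\sigma(x)^q\kappa_q(\omega(x)),
$$
and both are continuous on $I$. We have $R(0)<1$ and $R(a)=0$, so $0,a\in I$. Moreover, $\omega(a)=p-1$, and thus
$$
f(0)=\F(\gamma,\delta),\qquad f(a)=a^q,\qquad h(a)=a+\left(\frac{\gamma-a^r}{\theta}\right)^{1/r}\leq1,
$$
where the inequality is \eqref{eq:region}.

On $(0,a)$, the derivative $R'(x)$ has the sign of $\delta-\gamma x^{p-r}$. So $R$ strictly increases up to $x_0=(\delta/\gamma)^{1/(p-r)}$ and strictly decreases afterwards. Hence either $I=[0,a]$, or $I=[0,x_1]\cup[x_2,a]$, where $x_1<x_0<x_2$ are the two solutions of $R(x)=1$.

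In the second case, $\C^{x_1}$ is a clique of some mass $y\in(0,a)$, and
$$
x_1^r+y^r=\gamma,\qquad x_1^p+y^p=\delta .
$$
These equations are symmetric in $x_1$ and $y$, so $R(y)=1$. If $y=x_1$, they give $x_1=x_0$, which is false. So $y=x_2$, and $\C^{x_2}$ is a clique of mass $x_1$. In particular, $f(x_1)=f(x_2)$ and $h(x_1)=h(x_2)$.

In both cases, $f$ takes every value between $\F(\gamma,\delta)$ and $a^q$. It remains to show that $h$ is nondecreasing on each interval of $I$, as this gives $h\leq h(a)\leq1$ on all of $I$.

\medskip
\emph{Step 2: The mass is monotone.}
By Corollary~\ref{cor:parameters}, the function $\omega(x)$ is strictly monotone on each side of $x_0$. So for all but countably many $x\in I$, we have $0<x<a$, and $\omega(x)$ is finite and nonintegral. Since $h$ is continuous, it is enough to show that $h'(x)\geq0$ at these points.

Near such a point, write $\omega=s+\beta$ and $\rho=\sigma/\omega$. Here $s\geq p-1$ is a constant integer, and $\beta$ and $\rho$ are differentiable functions of $x$. By \eqref{eq:kappa}, we have $t_j(\C^x)=\rho^j(s)_{j-1}(s+1-j(1-\beta))$. For $1\leq j\leq p$, put
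$$
v_j=\frac{1}{j\rho^{j-1}(s)_{j-1}}\cdot\frac{d}{dx}\bigl(x^j+t_j(\C^x)\bigr)
=\frac{(x/\rho)^{j-1}}{(s)_{j-1}}+\Bigl(\rho'\bigl(s+1-j(1-\beta)\bigr)+\rho\beta'\Bigr).
$$
The second summand is affine in $j$. The first is positive, and the ratio $x/(\rho(s-j+1))$ of its consecutive terms increases with $j$. It is therefore log-convex, and hence convex. Thus $v_1,\ldots,v_p$ is a convex sequence. By construction $v_r=v_p=0$, and so $h'(x)=v_1\geq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
The inequalities \eqref{eq:complete} are necessary by Theorem~\ref{thm:weighted} and \eqref{eq:KK}. The minimum of $a^r+\theta(1-a)^r$ on $[0,1]$ is attained when $a/(1-a)=\theta^{1/(r-1)}$, and it equals $\gamma_0$. In particular, $\gamma_0\leq\theta$.

The case $\gamma=0$ is trivial. If $0<\gamma\leq\gamma_0$ and $0\leq\delta\leq\gamma^{p/r}$, then the candidate graph for $(\gamma,\delta)$ has $\sigma^r=\gamma/\kappa_r(\omega)\leq\gamma/\theta\leq1$. Hence $(\gamma,\delta)$ lies in the $\{K_r,K_p\}$-profile and satisfies \eqref{eq:region}, and the first statement follows from Theorem~\ref{thm:upper}. The second statement follows from the first, because both of its conditions are invariant under $(\gamma,\delta,\eta)\mapsto(\lambda^r\gamma,\lambda^p\delta,\lambda^q\eta)$ for $\lambda>0$.
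\end{proof}

\end{document}
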